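# Short proofs for the Gromov–Hausdorff distance between spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put $\zeta_m=\arccos\frac{-1}{m+1}$. Lim, Mémoli and Smith proved that $\zeta_m/2\le d_{GH}(S^m,S^n)<\pi/2$ for $1\le m<n<\infty$, and that the lower bound is attained for $(m,n)=(1,2),(1,3),(2,3)$. We give a short, self-contained proof of all these statements. The main new ingredient is a map from a hemisphere of $S^{m+1}$ to $S^m$ whose distortion is bounded by two elementary vector inequalities. It works for every $m$. It therefore also gives a one-page proof of the recent theorem of Kim, Lim and Mémoli that $d_{GH}(S^m,S^{m+1})=\zeta_m/2$.

## 1. Introduction

Give the unit sphere $S^m\subset\mathbb R^{m+1}$ its geodesic metric $d(x,x')=\arccos\langle x,x'\rangle$. Write

$$H^{m+1}=\{(z,h)\in\mathbb R^{m+1}\times\mathbb R:\ |z|^2+h^2=1,\ h\ge0\}$$

for the closed upper hemisphere of $S^{m+1}$, and identify $S^m$ with its equator.

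The *distortion* of a nonempty relation $R\subset X\times Y$ between metric spaces is

$$\operatorname{dis}R=\sup\{|d(x,x')-d(y,y')|:\ (x,y),(x',y')\in R\}.$$

The distortion of a map, continuous or not, is that of its graph. A *correspondence* is a relation that projects onto both $X$ and $Y$. The Gromov–Hausdorff distance is $d_{GH}(X,Y)=\frac12\inf_R\operatorname{dis}R$, where $R$ ranges over all correspondences [3, Theorem 7.3.25].

**Theorem.** *Let $1\le m<n<\infty$.*

**(a)** *Every map $S^n\to S^m$ has distortion at least $\zeta_m$, and $d_{GH}(S^m,S^n)\ge\zeta_m/2$. Both claims remain true if $S^m$ is replaced by a nonempty subspace, and $S^n$ by any bounded metric space containing an isometric copy of $H^{m+1}$.*

**(b)** $d_{GH}(S^m,S^{m+1})=d_{GH}(S^m,H^{m+1})=\zeta_m/2$.

**(c)** $d_{GH}(S^1,S^3)=\zeta_1/2=\pi/3$.

**(d)** $d_{GH}(S^m,S^n)<\pi/2$.

This contains the three theorems in the introduction of Lim, Mémoli and Smith [8], their exact distances between $S^1$, $S^2$ and $S^3$, and their Conjecture 1.

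### Previous results and proofs

Part (a) is due to [8]. There a map is first made odd, and its distortion is compared with its modulus of discontinuity. That modulus is bounded by a theorem of Dubins and Schwarz [4], which [8] reproves using triangulations, following Waßmer (see [9]). Adams et al. [2] generalized the bound using Vietoris–Rips complexes. A concise proof is also included in [7].

Part (b) was proved in [8] for $m=1,2$. The case $m=2$ uses a partition of $S^3$ into 32 regions and a long case analysis. Rodríguez Martín [11] settled $m=3$ with computer assistance. In August 2026, Kim, Lim and Mémoli [7] determined $d_{GH}(S^m,S^{m+1})$ for all $m$. Their correspondence uses a two-branch "gain function" defined through an auxiliary involution. Its analysis takes four sections, with further calculations in appendices.

Part (c) is due to [8]. Harrison and Jeffs [5] later determined $d_{GH}(S^1,S^n)$ for all $n$, and [11] gives a second proof. The shortest proof I know for odd $n$ is the one produced by GPT-5.6 and presented by Adams [1]. It uses the Bernstein–Szegő inequality for trigonometric polynomials.

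Part (d) was proved in [8] using space-filling curves and suspensions. Explicit upper bounds for all pairs of dimensions were later obtained in [5].

### What is new

The contribution is the proofs, and no new distance between spheres is claimed.

- The main simplification is in (b). One formula works in every dimension. Its verification needs no geometry of Voronoi cells, no optimization and no numerical estimates.
- For (c), we give a correspondence that is verified by computing one inner product.
- For (d), we use only compactness and the existence of $n+1$ linearly independent odd continuous functions on $S^m$ with no common zero.
- For (a), the mechanism is the known one from [4, 8]: the Borsuk–Ulam theorem followed by a Jung-type inequality. Here I claim only a streamlining. We apply Borsuk–Ulam to one explicit finite sum, with no triangulation, simplicial complex or modulus of discontinuity.

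## 2. Tools

Besides the correspondence formula for $d_{GH}$, we quote two classical theorems. Both are used only in §3.

- **Borsuk–Ulam** [9, Theorem 2.1.1]. Every continuous odd map $S^k\to\mathbb R^k$ has a zero.
- **Carathéodory** [6, Chapter 1]. A point in the convex hull of a set $A\subset\mathbb R^k$ is a convex combination of at most $k+1$ points of $A$.

Whenever $(x,y)$ and $(x',y')$ are two elements of a relation between spheres, we write

$$\alpha=d(x,x'),\qquad \beta=d(y,y').$$

Replacing $(x',y')$ by $(-x',-y')$ turns $(\alpha,\beta)$ into $(\pi-\alpha,\pi-\beta)$, so it only changes the sign of $\alpha-\beta$. Hence, with $-R=\{(-x,-y):(x,y)\in R\}$,

$$\operatorname{dis}(R\cup-R)=\operatorname{dis}R.\tag{1}$$

This is the "helmet trick" of [8], in the form for relations used in [11].

## 3. The lower bound: proof of (a)

Every correspondence contains the graph of a map in either direction, and restricting a map does not increase its distortion. So it suffices to show that $\operatorname{dis}f\ge\zeta_m$ for every $f:H^{m+1}\to S^m$.

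Let $G$ be the graph of $f$, and let $\varepsilon>0$. Choose a finite set $Q=-Q\subset G\cup-G$ such that every point of $S^{m+1}$ is at distance less than $\varepsilon$ from some $p$ with $(p,q)\in Q$. The map

$$F(x)=\sum_{(p,q)\in Q}\max\{\varepsilon-d(x,p),\,0\}\;q$$

from $S^{m+1}$ to $\mathbb R^{m+1}$ is continuous and odd, so it has a zero $x$. The coefficients in this sum are nonnegative and not all zero. By Carathéodory's theorem,

$$t_0q_0+\dots+t_{m+1}q_{m+1}=0$$

for some $(p_i,q_i)\in Q$ with $d(x,p_i)<\varepsilon$ and some $t_i\ge0$, labelled so that $t_0=\max_i t_i>0$.

Taking the inner product with $q_0$ gives

$$\sum_{i=1}^{m+1}\frac{t_i}{t_0}\langle q_0,q_i\rangle=-1.$$

Some term is at most $-1/(m+1)$. Since $0\le t_i/t_0\le1$, that index satisfies $\langle q_0,q_i\rangle\le-1/(m+1)$. Thus $d(q_0,q_i)\ge\zeta_m$, while $d(p_0,p_i)<2\varepsilon$. By (1), $\operatorname{dis}f\ge\zeta_m-2\varepsilon$. Let $\varepsilon\to0$. ∎

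## 4. Consecutive spheres: proof of (b)

Put

$$\zeta=\zeta_m,\qquad\kappa=\frac1{m+1}=-\cos\zeta,\qquad c=\cos\frac\zeta2,\qquad s=\sin\frac\zeta2.$$

Then $2c^2=1-\kappa$ and $2s^2=1+\kappa$.

Let $V\subset S^m$ be the vertex set of an inscribed regular $(m+1)$-simplex. We use only two facts about it: its elements sum to zero, and any two of them, equal or not, satisfy $\langle v,v'\rangle\ge-\kappa$, that is, $d(v,v')\le\zeta$.

**The map.** Given $x=(z,h)\in H^{m+1}$, choose $v\in V$ maximizing $\langle z,v\rangle$. Since the vertices sum to zero, $\langle z,v\rangle\ge0$. Start at the point $cz$ of the open unit ball and move in direction $v$ until you reach the sphere:

$$\boxed{\,f(x)=cz+av,\quad\text{where }a>0\text{ is determined by }|f(x)|=1.\,}$$

We show that $\operatorname{dis}f\le\zeta$. Take $x=(z,h)$ and $x'=(z',h')$ in $H^{m+1}$, with images $y=cz+av$ and $y'=cz'+a'v'$. Dropping the last coordinates, which are nonnegative, gives

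$$\langle z,z'\rangle\le\cos\alpha,\qquad|z-z'|\le2\sin\frac\alpha2.\tag{2}$$

**Step 1: $\alpha\le\beta+\zeta$.** By symmetry, assume $a\ge a'$. The choice of $v$ gives

$$\langle z,av-a'v'\rangle\ge(a-a')\langle z,v\rangle\ge0,$$

and therefore $\langle z,y-y'\rangle\ge c\langle z,z-z'\rangle$. Using this and then (2),

$$\begin{aligned}
0\le|y-y'-2cz|^2&=|y-y'|^2-4c\langle z,y-y'\rangle+4c^2|z|^2\\
&\le|y-y'|^2+4c^2\langle z,z'\rangle\\
&\le2-2\cos\beta+2(1-\kappa)\cos\alpha.
\end{aligned}$$

Hence $\cos\beta-\cos\alpha\le1-\kappa\cos\alpha\le2s^2$.

If $\alpha>\beta+\zeta$, then $\beta+\frac\zeta2$ lies in $[\frac\zeta2,\pi-\frac\zeta2]$, and so

$$\cos\beta-\cos\alpha>\cos\beta-\cos(\beta+\zeta)=2s\sin\Big(\beta+\frac\zeta2\Big)\ge2s^2.$$

This is a contradiction.

**Step 2: $\beta\le\alpha+\zeta$.** We may assume $\alpha+\zeta<\pi$. Since $c^2<\frac12$, we can define $\theta,\theta'\in[0,\frac\pi4)$ by $\sin\theta=c|z|$ and $\sin\theta'=c|z'|$. We claim that

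$$a\le\cos\theta,\qquad d(y,v)\le\theta,\tag{3}$$

and likewise for the primed quantities. The first inequality holds because $1=|cz+av|^2\ge\sin^2\theta+a^2$. For the second, the angle $d(y,v)$ is acute because $\langle y,v\rangle\ge a>0$. Its sine is the distance from $y$ to the line $\mathbb Rv$, which is at most $|y-av|=\sin\theta$.

If $\theta+\theta'\le\alpha$, the triangle inequality on the sphere gives

$$\beta\le d(y,v)+d(v,v')+d(v',y')\le\theta+\zeta+\theta'\le\alpha+\zeta.$$

Otherwise $\alpha<\theta+\theta'<\frac\pi2$, and (3) gives

$$a^2+a'^2\le\cos^2\theta+\cos^2\theta'=1+\cos(\theta+\theta')\cos(\theta-\theta')\le1+\cos\alpha=2\cos^2\frac\alpha2.$$

It follows that

$$|av-a'v'|^2\le a^2+a'^2+2\kappa aa'\le(1+\kappa)(a^2+a'^2)\le4s^2\cos^2\frac\alpha2.$$

Now the Euclidean triangle inequality and (2) give

$$2\sin\frac\beta2=|y-y'|\le c|z-z'|+|av-a'v'|\le2c\sin\frac\alpha2+2s\cos\frac\alpha2=2\sin\frac{\alpha+\zeta}2.$$

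Both $\frac\beta2$ and $\frac{\alpha+\zeta}2$ lie in $[0,\frac\pi2]$, so $\beta\le\alpha+\zeta$.

**Step 3: from the map to a correspondence.** As in [8], add the identity of the equator:

$$R=\{(x,f(x)):x\in H^{m+1}\}\cup\{(u,u):u\in S^m\}.$$

This is a correspondence between $H^{m+1}$ and $S^m$. Its first part has distortion at most $\zeta$ by Steps 1 and 2, and its second part has distortion zero. To compare an element of the first part with one of the second, note that $\langle x,f(x)\rangle=c|z|^2+a\langle z,v\rangle\ge0$. Hence

$$|d(x,u)-d(f(x),u)|\le d(x,f(x))\le\frac\pi2<\zeta.$$

So $\operatorname{dis}R\le\zeta$. By (1), the correspondence $R\cup-R$ between $S^{m+1}$ and $S^m$ also has distortion at most $\zeta$. Part (a) supplies both matching lower bounds. ∎

**Relation to earlier constructions.** Sending a point to a nearest simplex vertex goes back to [4, 8]. Interpolating between that vertex and the equatorial direction $z/|z|$ is the idea of [11] and [7], and our $f(x)$ lies on the same arc. In those two papers the interpolation runs all the way to the identity on the equator. Ours does not, because Step 3 provides surjectivity separately. This lets us keep the coefficient of $z$ constant. With the constant $\cos(\zeta/2)$, the last estimate of Step 2 is just the addition formula for the sine.

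## 5. The circle and the 3-sphere: proof of (c)

View $S^3\subset\mathbb C^2$ and $S^1\subset\mathbb C$. Let $R$ consist of all pairs $(x,y)$ of the form

$$x=\big(re^{i(t+u)},\ \rho e^{3it}\big),\qquad y=e^{it},$$

where $t\in\mathbb R$, $|u|\le\frac\pi3$, $r,\rho\ge0$ and $r^2+\rho^2=1$. (A circle action is also used in [8], and the frequencies $1$ and $3$ are those of the curve used in [1, 10].)

This is a correspondence. Every $y$ clearly occurs. Given $x$, choose $t$ to match its second coordinate. Then add a multiple of $\frac{2\pi}3$ to $t$ to bring it within $\frac\pi3$ of an argument of the first coordinate.

Replacing $t$ by $t+\pi$ shows that $R=-R$. By the sign change noted before (1), it suffices to prove $\beta-\alpha\le\frac{2\pi}3$ for any two elements of $R$.

We may assume that $\beta=\frac{2\pi}3+\delta$ with $0<\delta\le\frac\pi3$. After exchanging the two elements and shifting $t$ by a multiple of $2\pi$ if necessary, we have $t-t'=\beta$. Then

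$$\cos\alpha=rr'\cos(\beta+u-u')+\rho\rho'\cos3\delta.$$

Both $\beta+u-u'$ and $3\delta$ lie in $[\delta,2\pi-\delta]$, so both cosines are at most $\cos\delta$, which is positive. Hence

$$\cos\alpha\le(rr'+\rho\rho')\cos\delta\le\cos\delta.$$

So $\alpha\ge\delta$, as required. Thus $\operatorname{dis}R\le\frac{2\pi}3=\zeta_1$, and (a) gives equality in (c). ∎

## 6. The strict upper bound: proof of (d)

Define a continuous, odd, nowhere vanishing map $\gamma:S^m\to\mathbb R^{n+1}$ by

$$\gamma(y)=\big(y_1,\dots,y_{m+1},\ y_1^3,\ y_1^5,\ \dots,\ y_1^{2(n-m)+1}\big).$$

Its coordinates are linearly independent functions on $S^m$. Indeed, suppose $P(y_1)+\sum_{j\ge2}b_jy_j$ vanishes on $S^m$, where $P$ is a polynomial. Changing the signs of $y_2,\dots,y_{m+1}$ and adding shows that $P$ vanishes on $[-1,1]$. So $P=0$, and then every $b_j=0$.

In the spirit of the embedding–projection correspondences of [10], put $B(x,y)=\langle x,\gamma(y)\rangle$ on $S^n\times S^m$. This function is odd in each variable. For fixed $x$ it is not identically zero in $y$, and for fixed $y$ it is not identically zero in $x$. The continuous functions $x\mapsto\max_yB(x,y)$ and $y\mapsto\max_xB(x,y)$ are therefore positive. By compactness, both are at least some $\varepsilon>0$.

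It follows that $R=\{(x,y):B(x,y)\ge\varepsilon\}$ is a compact correspondence. Its distortion is attained by two of its elements $(x,y)$ and $(x',y')$. If the distortion were $\pi$, then $\{\alpha,\beta\}=\{0,\pi\}$, so $(x',y')$ would be $(x,-y)$ or $(-x,y)$. This would give $B(x',y')=-B(x,y)<0$, contradicting $(x',y')\in R$. Hence $\operatorname{dis}R<\pi$. ∎
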